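# Bounded Linear Logic with Unbounded Quantifiers, and a Separation from Light Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Hofmann's QBAL extends bounded linear logic with polynomially bounded quantifiers over resource variables, and is sound for polynomial time. We prove soundness with no bound on quantifiers, assuming only that the weight of the proof is polynomial. With computable resource terms, the resulting system types every polynomial time program of System F with boxes, including the predicates of light affine logic. QBAL itself does not: we give a program of light linear logic such that no β-equal term is typable in QBAL. Finally, QBAL with no bounds at all represents exactly the primitive recursive functions.

## 1. Introduction

A logical characterization of polynomial time can be judged by the functions it represents or by the programs it accepts. Many systems agree on the first count and differ widely on the second. Dal Lago and Hofmann [7] proposed to compare such systems inside a single logic. Their QBAL adds quantifiers over resource variables to bounded linear logic [12], and requires each quantified variable to range below a polynomial. They proved that QBAL is sound for polynomial time, and that both ramified recurrence and LFPL embed into it. They left open whether light linear logic [11] embeds as well, and whether unbounded quantifiers would capture all of second order intuitionistic logic.

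We strengthen the soundness and embedding theorems, and address both questions.

- **Soundness does not need bounded quantifiers.** In an extension QBAL⁺, with unbounded quantifiers and computable resource terms, the weight of a proof bounds the number of evaluation steps (Theorem 3.2). Every QBAL proof has polynomial weight.
- **The extension is intensionally complete.** Every program of System F with boxes that runs in polynomially many steps is the program of a QBAL⁺ proof of polynomial weight, once its input has been copied by a fixed iteration (Theorem 5.4). This covers light affine logic (Corollary 5.5).
- **Light linear logic does not embed into QBAL by any translation that respects β-equality.** One program witnesses this, whichever formula is chosen for its input (Theorem 6.1).
- **With no bounds, one gets exactly the primitive recursive functions** (Theorem 3.3). Hence second order logic does not embed.

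The closest earlier result is the relative completeness of dℓPCF, due to Dal Lago and Gaboardi [6]. It concerns monomorphic PCF. We borrow its plan of typing single executions and then making the typings uniform. As in [6] and in QBAL itself, the side conditions of proofs are undecidable. Fukihara and Katsumata [10] generalize the modality of bounded linear logic in a categorical direction. Perrinel's comparison of polynomial time logics [17] records no embedding between the light and the bounded families, and we know of no earlier proof that light logic fails to embed into QBAL.

Several tools come from elsewhere. Realizability over resource monoids is from [8]. Our runs are non-idempotent intersection typings [9, 13], and formulas indexed by such types go back to [4]. The normalization proof follows Okada's method [16]. The separation uses the fooling set argument for equality [14], and a pattern of sharing that Baillot and Terui noticed in light affine logic [2]. Theorem 3.3 parallels a result of Dal Lago on linear System T [5].

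The paper is organized as follows:

- Section 2 defines the systems and proves a normalization lemma.
- Section 3 proves the two upper bounds.
- Section 4 fixes the notion of embedding.
- Sections 5 and 6 prove completeness and the separation.

## 2. Syntax

### 2.1. Resource Terms and Formulas

*Resource polynomials* are finite sums of products of binomial coefficients $\binom{x}{k}$. They are monotone, and closed under sums, products, composition and bounded sums [7]. A *constraint* is an inequality $p\le q$ between resource terms. For finite sets of constraints, $\mathcal C\models\mathcal D$ means entailment over $\mathbb N$. Formulas are

$$A::=\alpha(\bar p)\mid A\multimap A\mid\forall\alpha.A\mid\ !_{x<p}A\mid\forall\bar x{:}\mathcal C.A\mid\exists\bar x{:}\mathcal C.A .$$

The set $\mathcal C$ in a quantifier is its *guard*. We read $A\otimes B$ as $\forall\gamma.(A\multimap B\multimap\gamma)\multimap\gamma$, with pairs $\langle s,t\rangle=\lambda k.k\,s\,t$. The tensor rules of [7] are then derivable. We consider three systems:

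- In **QBAL**, resource terms are resource polynomials, and each guard entails $x_i\le p_i$ for polynomials $p_i$ not containing $\bar x$.
- **QBAL$^\infty$** drops the condition on guards.
- **QBAL⁺** also allows a symbol for every total computable function. In addition, an argument place of an atom may be declared *exact*. All other places are *monotone*.

The polarity of a variable is reversed on the left of $\multimap$, in the bound of $!$, on the left of a constraint, and in the guard of $\forall$. A variable in an exact place, or under a non-polynomial symbol, has both polarities. In a substitution $A\{B/\alpha(\bar x)\}$, the variables for monotone places must be only positive in $B$.

Subtyping $\sqsubseteq_{\mathcal C}$ is contravariant on the left of $\multimap$, and covariant on its right and under $\forall\alpha$. Moreover:

- $\alpha(\bar p)\sqsubseteq_{\mathcal C}\alpha(\bar q)$ if $\mathcal C$ entails $p_i\le q_i$ at monotone places and $p_i=q_i$ at exact ones;
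- $!_{x<p}A\sqsubseteq_{\mathcal C}\ !_{x<q}B$ if $\mathcal C\models q\le p$ and $A\sqsubseteq_{\mathcal C,x<q}B$;
- $\forall\bar x{:}\mathcal D.A\sqsubseteq_{\mathcal C}\forall\bar x{:}\mathcal E.B$ if $\mathcal C,\mathcal E\models\mathcal D$ and $A\sqsubseteq_{\mathcal C,\mathcal E}B$;
- $\exists\bar x{:}\mathcal D.A\sqsubseteq_{\mathcal C}\exists\bar x{:}\mathcal E.B$ if $\mathcal C,\mathcal D\models\mathcal E$ and $A\sqsubseteq_{\mathcal C,\mathcal D}B$.

We use the following facts from [7, §§2.2, 2.6], whose inductive proofs apply to all three systems. Subtyping is stable under both kinds of substitution. Formulas are monotone in their positive variables. Strengthening the constraints of a proof does not change its shape.

### 2.2. Programs

Programs are given by

$$t::=z\mid\lambda z.t\mid t\,s\mid\ !t\mid\mathsf{let}\ !z=s\ \mathsf{in}\ t\mid c,$$

where each constant $c$ is nullary or unary. Closed programs are evaluated by

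$$(\lambda z.t)\,s\to t[s/z],\qquad \mathsf{let}\ !z={!s}\ \mathsf{in}\ t\to t[s/z]$$

in the contexts $E::=[\,]\mid E\,s\mid\mathsf{let}\ !z=E\ \mathsf{in}\ t\mid c\,E$, with $c$ unary. A *result* is a chain of unary constants applied to a nullary one.

Evaluating $t$ for $k$ steps takes time polynomial in $k$ and the size of $t$. To see this, share all substituted terms, which are closed, and keep the context on a stack. Each step then adds one instance of a subterm of $t$ to an acyclic graph. Finding the next redex, or reading the result, follows a single path in that graph.

The *erasure* $|t|$ deletes each $!$ and turns $\mathsf{let}$ into substitution. If $t\to t'$, then $|t|=_\beta|t'|$.

### 2.3. Rules

Judgements have the form $\Gamma\vdash_{\mathcal C}t:A$. We omit $\mathcal C$ where it does not change.

- **Ax.** $z:A\vdash z:B$ if $A\sqsubseteq_{\mathcal C}B$.
- **Cut.** From $\Gamma\vdash s:A$ and $\Delta,z:A\vdash t:B$ infer $\Gamma,\Delta\vdash t[s/z]:B$.
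- **W.** Add any hypothesis.
- **R⊸.** From $\Gamma,z:A\vdash t:B$ infer $\Gamma\vdash\lambda z.t:A\multimap B$.
- **L⊸.** From $\Gamma\vdash s:A$ and $\Delta,z':B\vdash t:C$ infer $\Gamma,\Delta,z:A\multimap B\vdash t[z\,s/z']:C$.
- **P.** From $(z_i:A_i)_{i\le k}\vdash_{\mathcal D}t:B$ infer $(z_i:{!_{x<q_i}A_i})_{i\le k}\vdash_{\mathcal C}t':{!_{x<p}B}$. Here $\mathcal C,x<p\models\mathcal D$, the variable $x$ is not free in $\mathcal C$, and $\mathcal C\models p\le q_i$. The program $t'$ is $\mathsf{let}\ !z_1=z_1\ \mathsf{in}\cdots\mathsf{let}\ !z_k=z_k\ \mathsf{in}\ !t$.

The next three rules replace some hypotheses of a premise with program $t$ by $z:{!_{x<p'}A}$. The new program is $\mathsf{let}\ !a=z\ \mathsf{in}\ t'$.

| Rule | Hypotheses replaced | $\mathcal C$ entails | $t'$ |
|---|---|---|---|
| X | $z_1:{!_{x<p}A},\ \ z_2:{!_{y<q}A\{p+y/x\}}$ | $p+q\le p'$ | $t[!a/z_1,!a/z_2]$ |
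| D | $z_1:A\{0/x\}$ | $1\le p'$ | $t[a/z_1]$ |
| N | $z_1:{!_{y<p}\,!_{y'<q(y)}A\{y'+\sum_{j<y}q(j)/x\}}$ | $\sum_{j<p}q(j)\le p'$ | $t[!!a/z_1]$ |

Rule D is printed in [7] with $A\{1/x\}$. Copies are numbered from $0$ in the model given there, and we follow the model.

The quantifier rules leave the program unchanged, and have the usual eigenvariable conditions. Rules R∀α and L∀α are standard. Rules R∀x and L∃x add the guard to the constraints of the premise. Rules L∀x and R∃x substitute witnesses $\bar p$ for which $\mathcal C$ entails the guard. The *λ-term* of a proof is the erasure of its program.

Let $\eta$ be a valuation satisfying the constraints of a proof $\pi$ with $k$ hypotheses. The *weight* $\|\pi\|_\eta\in\mathbb N\cup\{\infty\}$ is $k+1$ plus:

- $\sum_{j<p(\eta)}\|\rho\|_{\eta[x\mapsto j]}$, if $\pi$ is obtained from $\rho$ by P;
- $\sup_{\bar m}\|\rho\|_{\eta[\bar x\mapsto\bar m]}$ over the $\bar m$ satisfying the guard, if it is obtained by R∀x or L∃x;
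- the sum of the weights of the premises, otherwise.

By induction, the weight of a QBAL proof is bounded by a polynomial in $\eta$.

### 2.4. Programming

A binary word $u$ of length $n$ is encoded by $\overline u=\lambda c_0c_1e.\,c_{u_1}(\cdots(c_{u_n}e))$. Put

$$\mathbf W_p=\forall\alpha.\ !_{y<p}(\alpha(y)\multimap\alpha(y+1))\multimap\ !_{y<p}(\alpha(y)\multimap\alpha(y+1))\multimap\alpha(0)\multimap\alpha(p)$$

and $\mathbf W_\infty=\exists y{:}\emptyset.\mathbf W_y$. A proof of $w:\mathbf W_n\vdash\mathbf W_\infty$ with λ-term $t$ *represents* $f$ if $t[\overline u/w]=_{\beta\eta}\overline{f(u)}$ for all $u$. An output of type $\mathbf W_p$ is brought to this form by R∃x.

### 2.5. Normalization

A proof is *normal* if each of its cuts has an axiom among its premises. The λ-term of a normal proof is β-normal, because no rule substitutes an abstraction for a variable. The following lemma is used only in Section 6.

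**Lemma 2.1.** *Every QBAL proof can be replaced by a normal proof of the same sequent with a β-equal λ-term.*

*Proof.* An *item* is a triple $(\mathcal C,\Gamma,t)$ of constraints, context and λ-term, taken up to β-equality and renaming of term variables. Let $\mathrm{Nf}(A)$ be the set of items given by normal proofs with succedent $A$. Let $\mathrm{var}(A)=(\emptyset,z{:}A,z)$.

A set of items is *saturated* if it is closed under strengthening the constraints and under the following rules, read with the succedent ignored:

- W, X, D, N, L∀α and L∀x;
- Cut with an axiom as left premise, and L⊸ with a normal left premise;
- L∃x, whose premise is required for all eigenvariables outside some finite set.

Each $\mathrm{Nf}(A)$ is saturated. Write $\mathrm{sat}$ for saturated closure. If $Y$ is saturated and $\mathcal D,\Delta,s$ are fixed, then

$$\{(\mathcal C,\Gamma,t):(\mathcal C\cup\mathcal D,\ \Gamma\Delta,\ s[t/z])\in Y\}\quad\text{is saturated.}\tag{1}$$

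So a membership of this form can be checked on generators.

A *candidate* is a formula $C(\bar x)$, positive in $\bar x$, together with saturated sets $X_{\bar p}$ such that $\mathrm{var}(C(\bar p))\in X_{\bar p}\subseteq\mathrm{Nf}(C(\bar p))$. We also require that an item of $X_{\bar p}$ whose constraints entail $\bar p\le\bar q$ lies in $X_{\bar q}$. Every atom $\gamma$ gives a candidate, with $X_{\bar p}=\mathrm{Nf}(\gamma(\bar p))$.

Let $\xi$ assign candidates to atoms, and let $A^\xi$ be the corresponding instance of $A$. Interpret atoms by $\xi$, and put

$$\begin{aligned}
[A\multimap B]&=\{(\mathcal C,\Gamma,t)\in\mathrm{Nf}((A\multimap B)^\xi):(\mathcal C\cup\mathcal D,\Gamma\Delta,t\,s)\in[B]\text{ for all }(\mathcal D,\Delta,s)\in[A]\},\\
[\forall\alpha.A]&=\mathrm{Nf}((\forall\alpha.A)^\xi)\cap\textstyle\bigcap_K[A]_{\xi[\alpha\mapsto K]},\\
[\forall\bar x{:}\mathcal D.A]&=\{(\mathcal C,\Gamma,t)\in\mathrm{Nf}((\forall\bar x{:}\mathcal D.A)^\xi):(\mathcal C\cup\mathcal D\{\bar p\},\Gamma,t)\in[A\{\bar p\}]\text{ for all }\bar p\},\\
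[\exists\bar x{:}\mathcal D.A]&=\mathrm{sat}\,\textstyle\bigcup_{\bar p}\{(\mathcal C,\Gamma,t)\in[A\{\bar p\}]:\mathcal C\models\mathcal D\{\bar p\}\},\\
[!_{x<p}A]&=\mathrm{sat}\{(\mathcal C,\ !_{x<p}\Delta,\ t):(\mathcal C\cup\{q<p\},\Delta\{q/x\},t)\in[A\{q/x\}]\text{ for all }q\}.
\end{aligned}$$

Two facts follow by induction on the number of connectives.

(a) *The set $[A]$ is saturated, and $\mathrm{var}(A^\xi)\in[A]\subseteq\mathrm{Nf}(A^\xi)$.* Saturation follows from (1). The variable item is obtained by the left rule of the main connective; for $!$ it is a generator. The inclusion needs proof only for generators. There it follows by R∃x, or by P with $q$ a fresh variable.

(b) *If $A\sqsubseteq_{\mathcal D}B$ and $(\mathcal C,\Gamma,t)\in[A]$, then $(\mathcal C\cup\mathcal D,\Gamma,t)\in[B]$.* Membership in $\mathrm{Nf}$ is transferred by a cut with an axiom. For $!_{x<p}A\sqsubseteq\ !_{x<p'}B$, a generator with context $!_{x<p}\Delta$ gives one with context $!_{x<p'}\Delta$. Cuts with axioms then restore the context. The other cases follow by unfolding the definitions.

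By (a) and (b), the sets $[C\{\bar p\}]$ form a candidate. Hence the interpretation commutes with substitution for atoms.

We now show the following by induction on a proof of $(z_i:A_i)\vdash_{\mathcal D}B$ with λ-term $t$. For every $\xi$, every substitution $\sigma$ of resource polynomials, and all items $(\mathcal C_i,\Gamma_i,s_i)\in[A_i\sigma]$,

$$(\mathcal D\sigma\cup\textstyle\bigcup_i\mathcal C_i,\ \bar\Gamma,\ t[\bar s/\bar z])\in[B\sigma].$$

- Ax is (b). Cut, W, R∃x and the left rules for $\multimap$ and $\forall$ follow from the definitions.
- For R⊸, R∀α and R∀x, the semantic condition is the induction hypothesis. For membership in $\mathrm{Nf}$, instantiate that hypothesis with a variable item, a fresh atom or fresh variables. Then use (a) and apply the rule.
- For L∃x, assume by (1) that the item is a generator, and extend $\sigma$ by its witnesses.
- For X, D and N, assume the item is a generator with context $!_{x<p'}\Delta$. Reindexing $\Delta$ as the rule reindexes $A$ gives items for the hypotheses of the premise. Apply the induction hypothesis, and then apply the same rule to each formula of $\Delta$.
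- For P, assume all items are generators, with contexts $!_{x<q_i}\Delta_i$. The induction hypothesis at $\sigma[x\mapsto q]$, for all $q$, gives a generator with context $!_{x<p}\bar\Delta$. Cuts with axioms restore the bounds $q_i$.

Taking variable items, with each atom interpreted by its own candidate, proves the lemma. ∎

## 3. Unbounded Quantifiers and Polynomial Time

### 3.1. Realizability Sets

Fix a preordered commutative monoid $\mathcal M$ in which $0$ is least. Fix also an element $\mathbf 1$, the price of one step, and a map $\iota$ from tuples of numbers to $\mathcal M$.

A *realizability set* is a set of pairs $(t,r)$, with $t$ a closed program and $r\in\mathcal M$. It must be upward closed in $r$, and contain $(t,r+\mathbf 1)$ whenever it contains $(t',r)$ and $t\to t'$. Atoms denote families of such sets, increasing at monotone places. At a given valuation, put:

- $(t,r)\in A\multimap B$ if $(t\,s,r+r')\in B$ for all $(s,r')\in A$;
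- $(t,r)\in\forall\alpha.A$ if $(t,r)\in A$ for every interpretation of $\alpha$;
- $(t,r)\in{!_{x<p}A}$ if $t\to^k{!s}$ and $r\ge k\mathbf 1+\sum_{j<p}r_j$ for some $(s,r_j)\in A\{j/x\}$;
- $(t,r)\in\forall\bar x{:}\mathcal D.A$ if $(t,r+\iota(\bar m))\in A\{\bar m\}$ for all $\bar m$ satisfying $\mathcal D$;
- $(t,r)\in\exists\bar x{:}\mathcal D.A$ if $(t,r')\in A\{\bar m\}$ and $r\ge r'+\iota(\bar m)$ for some $r'$ and some $\bar m$ satisfying $\mathcal D$.

These are realizability sets. By induction on formulas, subtyping gives inclusion and the interpretation commutes with substitution.

A *cost assignment* gives each subproof $\pi$, at each valuation satisfying its constraints, an element $\kappa(\pi,\eta)\in\mathcal M$. It must satisfy the following, where $\rho$ ranges over the premises of $\pi$:

- for R∀x and L∃x, $\ \kappa(\pi,\eta)+\iota(\bar m)\ge\kappa(\rho,\eta[\bar x\mapsto\bar m])$ whenever $\bar m$ satisfies the guard;
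- for L∀x and R∃x with witnesses $\bar p$, $\ \kappa(\pi,\eta)\ge\kappa(\rho,\eta)+\iota(\bar p(\eta))$;
- for P with $k$ hypotheses, $\ \kappa(\pi,\eta)\ge k\mathbf 1+\sum_{j<p(\eta)}\kappa(\rho,\eta[x\mapsto j])$;
- for the other rules, $\ \kappa(\pi,\eta)\ge\mathbf 1+\sum_\rho\kappa(\rho,\eta)$.

**Lemma 3.1.** *If $\pi$ proves $(z_i:A_i)\vdash_{\mathcal C}t:B$, $\eta\models\mathcal C$, and $(s_i,r_i)\in A_i$, then $(t[\bar s/\bar z],\ \kappa(\pi,\eta)+\sum_ir_i)\in B$.*

*Proof.* By induction on $\pi$.

- Ax, Cut, W, L⊸ and the second order rules are immediate. R⊸ spends $\mathbf 1$ on its β-step.
- For X, D and N, the principal hypothesis evaluates in $k$ steps to $!s$, and pays $k\mathbf 1+\sum_jr_j$. Then $!s$, $s$ or $!!s$ realizes the hypotheses of the premise, and each $r_j$ is used at most once. The program reaches that of the premise in $k+1$ steps, and the rule pays for the last one.
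- For P, the program evaluates its hypotheses to boxes, opens them, and reaches a box. The induction hypothesis at $\eta[x\mapsto j]$ realizes copy $j$ of this box from copy $j$ of each hypothesis.
- For R∀x and L∃x, the summand $\iota(\bar m)$ is supplied by the clause for $\forall$ or by the hypothesis. For L∀x and R∃x, it is supplied by $\kappa$. ∎

### 3.2. Soundness

Let $\widehat u=\lambda c_0c_1.\,\mathsf{let}\ !a_0=c_0\ \mathsf{in}\ \mathsf{let}\ !a_1=c_1\ \mathsf{in}\ \lambda e.\,a_{u_1}(\cdots(a_{u_n}e))$. Its erasure is $\overline u$. Evaluating it takes three β-steps and opens two boxes, so $(\widehat u,5\cdot\mathbf 1)\in\mathbf W_n$.

**Theorem 3.2.** *Let $\pi$ be a QBAL⁺ proof of $w:\mathbf W_n\vdash t:\mathbf W_\infty$ of finite weight at $n=|u|$. Let $c_0,c_1$ be unary constants and $e$ a nullary one. Then $t[\widehat u/w]\ !c_0\ !c_1\ e$ evaluates to a result in at most $\|\pi\|_n+5$ steps. In particular, proofs of polynomial weight represent polynomial time functions.*

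*Proof.* Let $O$ consist of the pairs $(s,r)$ such that $s$ evaluates to a result in $k$ steps, with $r\ge k\mathbf 1$. This is a realizability set. We have $(e,0)\in O$, and $(!c_b,0)\in{!_{y<m}(O\multimap O)}$ for every $m$. Use Lemma 3.1, and interpret $\alpha$ in $\mathbf W_\infty$ constantly by $O$. This gives

$$(t[\widehat u/w]\ !c_0\ !c_1\ e,\ \ \kappa(\pi,n)+5\cdot\mathbf 1)\in O.\tag{2}$$

Now take $\mathcal M=\mathbb N\cup\{\infty\}$ and $\iota=0$. The weight is a cost assignment, which gives the bound on steps. The last claim follows from Section 2.2. ∎

Since QBAL proofs have polynomial weight, this contains the polynomial time soundness of [7].

### 3.3. Dropping All Bounds

It is observed in [7, §2.9] that QBAL$^\infty$ represents exponentiation. Its exact strength is as follows.

**Theorem 3.3.** *The functions represented by QBAL$^\infty$ proofs of $\mathbf W_n\vdash\mathbf W_\infty$ are exactly the primitive recursive ones.*

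*Proof.* Fix a proof $\pi$ of height $h$, axioms having height $1$. Choose a monotone polynomial $g$ with $g(M)\ge M$. We also require $g(M)\ge3+k+v$, for every number $k$ of hypotheses in $\pi$ and every value $v$ of a term of $\pi$ on arguments at most $M$.

Let $\mathcal M$ consist of the pairs $(\mu,M)$, where $\mu$ is a finite multiset of numbers and $M\in\mathbb N$. Addition is multiset union on the left and maximum on the right. A *move* removes one entry $j$ from $\mu$, inserts at most $g(M)$ entries smaller than $j$, and replaces $M$ by a number at most $g(M)$. Write $r\ge r'$ if $r'$ is reached from $r$ by moves, deletions of entries, and decreases of $M$. This preorder is compatible with addition because $g$ is monotone and $g(M)\ge M$.

Put $\mathbf 1=([0],0)$, $\iota(\bar m)=(\emptyset,\max\bar m)$ and $\kappa(\rho,\eta)=([\text{height of }\rho],\max\eta)$. Each inequality required of a cost assignment is witnessed by one move. By (2), evaluation takes $k$ steps for some $k$ with $([h,0,0,0,0,0],n)\ge k\mathbf 1$.

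The *size* of $(\mu,M)$ is $|\mu|+M$. A move takes size $S$ to at most $g'(S)=S+2g(S)$. Define

$$f_0(S)=S,\qquad f_{j+1}(S)=(f_j\circ g')^S(f_j(S)).$$

Then $f_j(S)$ bounds every size reachable from size $S$ when moves remove only entries below $j$. Indeed, moves on entries at most $j$ never create an entry $j$. So at most $S$ of them remove one, and $f_j$ applies between these. Hence $k\le f_{h+1}(n+6)$, which is primitive recursive in $n$.

Conversely, the word constructors have proofs of $\vdash\mathbf W_\infty$ and $\mathbf W_\infty\vdash\mathbf W_\infty$. Any two closed proofs of $A\multimap A$ can be iterated along a word, by P, L∀α and L∃x. This gives a proof of $\mathbf W_\infty,A\vdash A$. Iteration at $\mathbf W_\infty\otimes\mathbf W_\infty$ duplicates words. Iteration on tuples holding the parameters, the suffix read so far and the current value gives unrestricted recursion on notation. With composition, this generates all primitive recursive functions. ∎

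Ackermann's function is representable in System F, so second order logic does not embed into QBAL$^\infty$. Choosing another closed formula $I$ for words does not help, provided it has constructors and can be read out by a proof of $I\vdash\mathbf W_\infty$. Iteration then gives $\mathbf W_\infty\vdash I$, so proofs of $I\vdash I$ again compute primitive recursive functions.

## 4. On Embeddings

By *light linear logic* (LLL) we mean second order intuitionistic multiplicative linear logic with the following rules:

- weakening and contraction on $!$-formulas;
- from $B\vdash A$ infer $!B\vdash{!A}$, where $B$ may be absent;
- from $\Gamma,\Delta\vdash A$ infer $!\Gamma,\S\Delta\vdash\S A$.

Light affine logic (LAL) [1] also has unrestricted weakening. The two modal rules leave λ-terms unchanged. Words have type $\mathsf W=\forall\alpha.\,!(\alpha\multimap\alpha)\multimap{!(\alpha\multimap\alpha)}\multimap\S(\alpha\multimap\alpha)$. Put

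$$\mathsf{nil}=\lambda c_0c_1e.e,\qquad\mathsf{cons}_b=\lambda zc_0c_1e.\,c_b(z\,c_0\,c_1\,e),\qquad\mathsf{copy}(w)=w\ \mathsf{cons}_0\ \mathsf{cons}_1\ \mathsf{nil}.$$

Then $\mathsf{copy}(\overline u)=_\beta\overline u$. Iterating at $!^j\mathsf W$ gives $w:\mathsf W\vdash\mathsf{copy}(w):\S\,!^j\mathsf W$ for each $j\ge0$.

Both LAL and QBAL represent all polynomial time functions, so an embedding is informative only if it keeps the program. In [7], a QBAL proof is viewed as a decoration of a second order proof, and compositionality is required only of that underlying program. Our positive result keeps the λ-term itself, apart from copying the input. Our negative result excludes every translation that keeps the λ-term up to β-equality. This includes any translation that replaces each rule by a proof scheme with a β-equal term. It says nothing about translations that change the β-class, such as interpreters.

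## 5. Embedding Polynomial Time Programs

Let $\mathrm F_!$ be Curry-style System F, with a type former $!A$ and two more rules:

- if $t:A$, then $!t:{!A}$;
- if $s:{!A}$, and $t:B$ under $z:A$, then $\mathsf{let}\ !z=s\ \mathsf{in}\ t:B$.

No linearity is imposed. Programs without boxes are ordinary System F programs under call-by-name evaluation.

### 5.1. Runs

Fix computable bijections that let us read any number both as a pair $(l,d)$ and as a list $[d_0,\dots,d_{k-1}]$. A *run* is a derivation in the system below. Contexts $\Phi$ assign lists to variables, and $\Phi\Psi$ is pointwise concatenation.

- $z:[d]\vdash z:d$, with all other lists empty.
- $\vdash c:0$ for nullary $c$, and $\vdash c:([0],0)$ for unary $c$.
- If $\Phi,z:l\vdash t:d$, then $\Phi\vdash\lambda z.t:(l,d)$.
- If $\Phi_j\vdash t:d_j$ for all $j<k$, then $\Phi_0\cdots\Phi_{k-1}\vdash{!t}:[d_0,\dots,d_{k-1}]$.
- If $\Phi\vdash t:(l,d)$ and $\Psi\vdash{!s}:l$, then $\Phi\Psi\vdash t\,s:d$.
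- If $\Phi\vdash s:l$ and $\Psi,z:l\vdash t:d$, then $\Phi\Psi\vdash\mathsf{let}\ !z=s\ \mathsf{in}\ t:d$.

**Lemma 5.1 (Splitting).** *Let $s$ be closed. A run of $\Phi\vdash t[s/z]:d$ splits into runs of $\Phi,z:l\vdash t:d$ and $\vdash{!s}:l$. The first replaces the subruns for the copies of $s$ by variable nodes. The second collects those subruns under one new node.*

*Proof.* By induction on $t$, listing the subruns in the order in which the rules concatenate contexts. Since $s$ is closed, the lists of the other variables do not change. ∎

**Lemma 5.2.** *Suppose a closed program $t$ evaluates to a result, and let $K$ be the number of steps plus the length of the result. Then $\vdash t:0$ has a run of size $O(K^2)$, computable from $t$.*

*Proof.* The result has a run with at most three nodes per constant. Now undo the steps one at a time. The hole of an evaluation context corresponds to exactly one subrun, and Lemma 5.1 turns a run of the contractum into a run of the redex.

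This adds at most three non-variable nodes, so there are never more than $3K$ of those. It also adds one variable node for each copy of $s$. Each copy has a non-variable root, since $s$ is closed, so each step adds at most $3K$ variable nodes. ∎

### 5.2. From Runs to Proofs

For an $\mathrm F_!$ type $A$ and a resource term $d$, define a formula $A[d]$. Each atom has one exact place, and $d_y$ is entry $y$ of the list $d$, or $0$ if there is none:

$$\alpha[d]=\alpha(d),\qquad(\forall\alpha.A)[d]=\forall\alpha.A[d],\qquad(!A)[d]={!_{y<\mathrm{len}(d)}A[d_y]},$$
$$(A\to B)[d]=(!A)[\mathrm{fst}\,d]\multimap B[\mathrm{snd}\,d].$$

By induction, $(A\{C/\alpha\})[d]=A[d]\{C[x]/\alpha(x)\}$. Also, $A[d]\sqsubseteq_{\mathcal C}A[d']$ whenever $\mathcal C\models d=d'$. We exchange such formulas tacitly, by cuts with axioms.

**Lemma 5.3 (Uniformization).** *Fix an $\mathrm F_!$ derivation of $(z_i:A_i)\vdash t:B$. Let $(\mathcal R_\eta)_{\eta\models\mathcal C}$ be a computable family of runs of $(z_i:l_i(\eta))\vdash t:d(\eta)$. Then QBAL⁺ proves $(z_i:(!A_i)[l_i])\vdash_{\mathcal C}B[d]$, with λ-term $|t|$ and weight $O(|\mathcal R_\eta|)$. The constant depends only on the $\mathrm F_!$ derivation.*

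*Proof.* By induction on the derivation. The immediate subruns again form computable families. Their lists and indices are therefore given by resource terms, which we set to $0$ where the constraints fail.

- For a variable, use Ax, D and W. For an abstraction, use R⊸.
- For the second order rules, use R∀α, or L∀α with $C[x]$ followed by a cut.
- For a box $!t:{!B}$, the subruns form a family indexed by $\eta$ and $y<\mathrm{len}(d)$, with contexts $l_i'(y)$. The induction hypothesis and P give
$$(z_i:{!_{y<\mathrm{len}(d)}(!A_i)[l'_i(y)]})\vdash_{\mathcal C}(!B)[d].$$
Entry $y'$ of $l_i'(y)$ is entry $y'+\sum_{j<y}\mathrm{len}(l_i'(j))$ of $l_i$. So N turns each hypothesis into $(!A_i)[l_i]$.
- For $t\,s$, apply the induction hypothesis to $t$ and the box case to $!s$, and combine them by L⊸ and Cut. For $\mathsf{let}$, use Cut alone. In both cases X merges the two hypotheses for each $z_i$, because $l_i$ is the concatenation of their lists.

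Each case adds a bounded number of rules. At P, the weight sums over exactly the subruns of the box. This gives the bound. ∎

An *output type* is $D=\forall\alpha.T_1\to\dots\to T_k\to\alpha$, where each $T_i$ is $\alpha$ or $\alpha\to\alpha$. Booleans and words are examples. Let $c_i$ be a nullary or unary constant accordingly, and let $o_i$ be its index, $0$ or $([0],0)$. Put

$$D_p=\forall\alpha.\ !_{y<p}T_1[o_1]\multimap\dots\multimap{!_{y<p}T_k[o_k]}\multimap\alpha(0).$$

For Booleans and words, instantiating $\alpha$ with $\mathbf W_\infty$ gives a read-out $D_p\vdash\mathbf W_\infty$ of polynomial weight. So Theorem 3.2 applies to these outputs.

An *input type* is a closed type $I$ with programs $\vdash s_\varepsilon:I$ and $z:I\vdash s_0,s_1:I$. The word $bv$ is then represented by $s_{bv}=s_b[s_v/z]$.

**Theorem 5.4.** *Let $z:I\vdash t:D$ in $\mathrm F_!$, and let $Q$ be a polynomial with natural coefficients. Suppose that, for every word $u$, the program $t[s_u/z]\,c_1\cdots c_k$ evaluates to a result, and that the number of steps plus the length of the result is at most $Q(|u|)$. Then QBAL⁺ proves $w:\mathbf W_n\vdash D_p$ for a polynomial $p$, with weight $O((n+1)Q(n)^2)$ and λ-term*

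$$|t|\big[\,w\ (\lambda z.|s_0|)\ (\lambda z.|s_1|)\ |s_\varepsilon|\,/\,z\big].$$

*Proof.* For each $u$, take the run given by Lemma 5.2. It contains a run of $t[s_u/z]$ with index

$$d(u)=(l_1,(l_2,\dots(l_k,0))),$$

where $l_i$ is a list of $O(Q(|u|)^2)$ copies of $o_i$. Splitting it gives runs of $z:l(u,u)\vdash t:d(u)$ and $\vdash{!s_u}:l(u,u)$.

Split the second run repeatedly. For each suffix $bv$ of $u$, this gives a run of $z:l(u,v)\vdash{!s_b}:l(u,bv)$. At the end it gives a run of $\vdash{!s_\varepsilon}:l(u,\varepsilon)$. All these runs are computable and have size $O(Q(|u|)^2)$.

Code words by numbers, write $v\preceq u$ for "$v$ is a suffix of $u$", and put

$$J(y)=\exists v{:}\{|v|\le y\}.\ \forall u{:}\{v\preceq u,\ |u|\le n\}.\ (!I)[l(u,v)].$$

The variable $y$ is positive in $J(y)$. We build three kinds of proofs.

- $\vdash J(0)$, with λ-term $|s_\varepsilon|$. Choose $v=\varepsilon$, introduce $u$, and use Lemma 5.3.
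- $J(y)\vdash J(y+1)$, with λ-term $|s_b|$. Obtain $v$ from the hypothesis and choose the witness $bv$. Introduce $u$, instantiate the hypothesis at the same $u$, and apply Lemma 5.3 to $!s_b$.
- $J(n)\vdash D_p$, with λ-term $|t|$. Obtain $v$, instantiate $u$ by $v$, and apply Lemma 5.3 to $t$. Then $D[d(v)]\sqsubseteq D_p$, if $p(n)$ bounds the lengths of the lists $l_i$.

Each proof has weight $O(Q(n)^2)$, because the guards force $|u|\le n$. Apply R⊸ and P, with bound $n$, to the two step proofs. Instantiate $\alpha(y)$ by $J(y)$ in $\mathbf W_n$, use L⊸ three times, and cut against the last proof. ∎

Let $\mathsf{Bool}=\forall\alpha.\alpha\multimap\alpha\multimap\alpha$. We write $\mathsf{Bool}_p$ for the corresponding formula $D_p$.

**Corollary 5.5.** *Let $t$ be the λ-term of a LAL proof of $z:\mathsf W\vdash\S^k\mathsf{Bool}$ or $z:{!\mathsf W}\vdash\S^k\mathsf{Bool}$. Then $t[\mathsf{copy}(w)/z]$ is the λ-term of a QBAL⁺ proof of $w:\mathbf W_n\vdash\mathsf{Bool}_p$ of polynomial weight.*

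*Proof.* Terui [18] assigns to LAL proofs terms with explicit boxes and $\mathsf{let}$s for $!$ and $\S$. He proves that typing is preserved by reduction. He also proves that every reduction sequence from a term of size $m$ and box depth $\delta$ has length $O(m^{2^{\delta+1}})$.

Reading $\S$ as $!$ and $\multimap$ as $\to$ turns these terms into $\mathrm F_!$ programs with the same erasure. Take the usual constructors for $s_\varepsilon,s_0,s_1$. The terms $s_u$ then have size $O(|u|+1)$ and bounded depth. Open the $k$ output boxes by $k$ additional $\mathsf{let}$s, which does not change the erasure.

Evaluation now makes $k$ steps to open these boxes, and two steps to consume the constants. Every other step is a step of Terui's calculus, since typing prevents a $\mathsf{let}$ from meeting a box of the other kind. So evaluation stops after polynomially many steps. Its final term is closed and has the atomic type of the constants, so it is one of them. Theorem 5.4 applies. ∎

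## 6. Light Linear Logic Does Not Embed into QBAL

Call a QBAL formula $I(n)$ an *interface for words* if, for every word $u$, some QBAL proof of $\vdash I(|u|)$ has a λ-term β-equal to $\overline u$. Examples are $\mathbf W_n$ and $!_{y<p(n)}\mathbf W_n$. The formula may be tailored to the program.

**Theorem 6.1.** *There is a λ-term $T$ with the following properties.*

1. *It is typable as $w:\mathsf W\vdash T:\S^8\mathsf{Bool}$ in LAL, and also in LLL if $\mathsf{Bool}$ is read as $\forall\alpha.\,!\alpha\multimap{!\alpha}\multimap\S\alpha$.*
2. *It is the λ-term of a QBAL⁺ proof of $w:\mathbf W_n\vdash\mathsf{Bool}_p$ of polynomial weight.*
3. *Let $I(n)$ be any interface for words, and let $E$ be any formula of the form $\forall\alpha.A\multimap B$, such as $\mathsf{Bool}$ or $\mathsf{Bool}_p$. No QBAL proof of $w:I(n)\vdash E$ has a λ-term β-equal to $T$.*

The program repeatedly duplicates a value, and then discards one copy according to an equality test on two copies of the input. The test always succeeds. But resource variables with polynomially many values cannot certify this, so both copies must be paid for in every round.

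### 6.1. The Program

Let $\mathsf I=\lambda a.a$ and $\mathsf{tt}=\lambda ab.a$. We use the linear Booleans of Mairson and Terui [15]: the type $\mathsf B=\forall\alpha.\alpha\multimap\alpha\multimap\alpha\otimes\alpha$, with $\mathbf t=\lambda ab.\langle a,b\rangle$ and $\mathbf f=\lambda ab.\langle b,a\rangle$. The following gates need neither weakening nor contraction:

$$\begin{aligned}
\mathsf{not}&=\lambda baa'.\,b\,a'a,&\mathsf{first}&=\lambda bb'.\,b'\,\mathsf I\,\mathsf I\,(\lambda ij.\,i\,j)\,b,\\
\mathsf{and}&=\lambda bb'.\,b\,b'\,\mathbf f\ \mathsf{first},&\mathsf{iff}&=\lambda bb'.\,b\ \mathsf I\ \mathsf{not}\,(\lambda fg.\,\mathsf{first}\,(f\,b')\,(g\,\mathbf t)).
\end{aligned}$$

Shift registers have the abstract type

$$\mathsf{Reg}=\forall\gamma.\big(\forall\alpha.\ !\alpha\multimap{!(\mathsf B\multimap\alpha\multimap\alpha)}\multimap{!(\alpha\multimap\alpha\multimap\mathsf B)}\multimap\gamma\big)\multimap\gamma.$$

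We name the three operations by the variables $\mathit{init},\mathit{push},\mathit{eq}$. Put

$$\begin{aligned}
\mathsf{base}&=\lambda k.\,k\ \mathbf f\ \mathsf{first}\ \mathsf{iff},\\
\mathsf{grow}&=\lambda gk.\,g\,(\lambda\,\mathit{init}\,\mathit{push}\,\mathit{eq}.\ k\ \langle\mathbf f,\mathit{init}\rangle\ P'\ E'),\\
P'&=\lambda bs.\,s\,(\lambda b'r.\,\langle b,\mathit{push}\,b'\,r\rangle),\\
E'&=\lambda ss'.\,s\,(\lambda br.\,s'(\lambda b'r'.\,\mathsf{and}\,(\mathsf{iff}\,b\,b')\,(\mathit{eq}\,r\,r'))).
\end{aligned}$$

Then $\mathsf{base}:\mathsf{Reg}$, taking $\alpha=\mathsf B$. Also $\mathsf{grow}:\mathsf{Reg}\multimap\mathsf{Reg}$, passing from $\alpha$ to $\mathsf B\otimes\alpha$. Each new operation depends on one old operation, as the $!$ rule requires.

Applying $\mathsf{grow}$ to $\mathsf{base}$ a total of $\ell$ times gives a term β-equal to $\lambda k.\,k\,i_\ell\,p_\ell\,e_\ell$, with $i_\ell,p_\ell,e_\ell$ closed and normal. These operate on registers of $\ell+1$ bits. For $|u|=\ell$, the register $r_u=\overline u\,(p_\ell\,\mathbf f)(p_\ell\,\mathbf t)\,i_\ell$ holds $u$ followed by $\mathbf f$. So $e_\ell\,r_u\,r_v$ is β-equal to $\mathbf t$ if $u=v$, and to $\mathbf f$ otherwise.

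Now define

$$\begin{aligned}
Z&=\mathsf{copy}(\mathsf{copy}(w)),& R&=\mathsf{copy}(Z)\,(\mathit{push}\,\mathbf f)\,(\mathit{push}\,\mathbf t)\,\mathit{init},\\
F&=\mathsf{copy}(Z)\ \mathsf I\ \mathsf I\ \langle R,a\rangle,& H&=\lambda r'a'.\ \mathit{eq}\ r'\,R\ a\ a'\,(\lambda bb'.b),\\
S&=\lambda a.\ Z\ \mathsf{grow}\ \mathsf{grow}\ \mathsf{base}\ (\lambda\,\mathit{init}\,\mathit{push}\,\mathit{eq}.\ F\,H),& T&=Z\ \mathsf I\ S\ \mathsf{tt}.
\end{aligned}$$

*Proof of Theorem 6.1(1) and (2).* Let $\mathsf X={!\mathsf{Bool}}$.

1. Assume $h:\alpha\otimes\mathsf X\multimap\alpha\otimes\mathsf X$, $\ r_1,r_2:\alpha$, $\ \mathit{eq}:\alpha\multimap\alpha\multimap\mathsf B$ and $a:\mathsf X$. Then $h\langle r_1,a\rangle(\lambda r'a'.\,\mathit{eq}\,r'\,r_2\,a\,a'(\lambda bb'.b))$ has type $\mathsf X$.
2. Apply the $\S$ rule. Substitute for $h,r_1,r_2$ the iterations of three words that appear in $F$ and $R$. Contract and abstract the register operations, and pass the abstraction to $g:\mathsf{Reg}$. This gives type $\S\mathsf X$ from $g$, three words, and $a:\S\mathsf X$.
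3. Apply the $\S$ rule. Substitute $\mathsf{copy}(\cdot):\S\mathsf W$ for the three words, and $(\cdot)\,\mathsf{grow}\,\mathsf{grow}\,\mathsf{base}:\S\mathsf{Reg}$ for $g$. This gives type $\S^2\mathsf X$ from four words and $a:\S^2\mathsf X$.
4. Apply the $\S$ rule and contract the four words into one hypothesis $!\mathsf W$. Abstract $a$ and apply the $!$ rule. This types $S$ by $!(\S^3\mathsf X\multimap\S^3\mathsf X)$, from a hypothesis $!!\mathsf W$ standing for $Z$.
5. With a further word $z'$, the term $z'\,\mathsf I\,S\,\mathsf{tt}$ has type $\S^4\mathsf X$, and hence type $\S^5\mathsf{Bool}$.
6. Apply the $\S$ rule, and substitute $\mathsf{copy}(\cdot)$ at the types $\S\mathsf W$ and $\S!!\mathsf W$. Apply the $\S$ rule again and contract. This gives $z:{!\mathsf W}\vdash t:\S^7\mathsf{Bool}$, with $T=t[\mathsf{copy}(w)/z]$.

One more $\S$ rule and a cut prove (1). Under the LLL reading of $\mathsf{Bool}$, only $!$-formulas have been weakened. Corollary 5.5 proves (2). ∎

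From now on, $\mathsf{grow}$ and $\mathsf{base}$ are replaced by their normal forms. This makes $T$ β-normal.

### 6.2. Prices

Fix $N\ge1$, and let $\ell=2N$. Extend the λ-calculus with *tokens* $\tau_j$ for $j\in\mathbb N$, a four-place symbol $\mathsf{dbl}$, and the rules

$$\mathsf{dbl}(i_\ell,p_\ell,e_\ell,\tau_j)\to\tau_{2j}.$$

Together with β, these rules are orthogonal and hence confluent [3, Theorem 15.3.3]. Write $\approx$ for convertibility.

For $c\in\mathbb N$, let $c\cdot t$ replace each $\tau_j$ in $t$ by $\tau_{cj}$. This operation preserves reductions and creates no new ones. Put $\mathrm{val}(t)=j$ if $t\approx\tau_j$, and $\mathrm{val}(t)=0$ if $t$ is convertible to no token.

A closed term is *void* if it is convertible to no token, but is convertible to some $h\,s_1\cdots s_k$, where $h$ is a token or a $\mathsf{dbl}$-term. If $t$ is void, so is $c\cdot t$. A token or a void term applied to an argument is void.

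A *price* is an $\approx$-invariant map $X$ from closed terms to $\mathbb N\cup\{\infty\}$ such that:

- **(P1)** if $X$ is finite somewhere, it vanishes on void terms;
- **(P2)** $X(c\cdot t)\le c\,X(t)$ whenever $X(t)$ is finite.

Prices are closed under finite sums, suprema and infima. Interpret atoms by families of prices that are non-increasing in their indices. Interpret $!_{x<p}$ by the sum over $x<p$, both universal quantifiers by suprema, and $\exists$ by the infimum. Finally,

$$(A\multimap B)(f)=\min\{k\ge\mathrm{val}(f):\ B((c\cdot f)\,s)\le ck+A(s)\text{ for all }c\in\mathbb N\text{ and closed }s\},$$

with value $\infty$ if no finite $k$ qualifies.

This is a price. For (P2), if $k$ works for $f$, then $ck$ works for $c\cdot f$. For (P1), suppose $A\multimap B$ is finite somewhere. If some $A(s)$ is finite, then $B$ is finite somewhere, so $B$ vanishes on void terms. Hence $A\multimap B$ vanishes on void terms. The same argument shows:

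$$\text{if }A\multimap B\text{ is finite somewhere, then }(A\multimap B)(\tau_j)=j.\tag{3}$$

By induction on formulas, subtyping gives $B\le A$ pointwise when $A\sqsubseteq B$, and the interpretation commutes with substitution.

We allow one instance of R⊸ in a proof to be *marked*. Its λ-term is then replaced by a fresh variable $q$.

**Lemma 6.2.** *Let $\rho$ be a QBAL proof of $(z_i:A_i)\vdash_{\mathcal C}B$, possibly marked, with λ-term $t$. For all $\eta\models\mathcal C$, all $m\in\mathbb N$ and all closed $\bar s$,*

$$B(t[\bar s/\bar z,\tau_m/q])\le m\|\rho\|_\eta+\textstyle\sum_iA_i(s_i).$$

*Proof.* By induction on $\rho$. We may assume that the right side $K$ is finite.

For an unmarked R⊸ with succedent $A\multimap B$, let $f$ be the instantiated abstraction, so $\mathrm{val}(f)=0$. Apply the induction hypothesis with $c\cdot\bar s$, $s$ and $\tau_{cm}$, and use (P2). This gives $B((c\cdot f)s)\le cK+A(s)$, as required.

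For the marked R⊸, the same argument shows that the implication is finite somewhere. By (3), $\tau_m$ has price $m\le K$.

Rule L⊸ uses the definition of implication with $c=1$. In X, D and N, the premise uses part of the sum defining the principal hypothesis. For P, add the inequalities for $x<p$. For L∃x, choose witnesses attaining the infimum. The other rules are immediate. ∎

### 6.3. The Lower Bound

Suppose, against Theorem 6.1(3), that such a proof exists. By Lemma 2.1 there is a normal one, $\pi$, whose λ-term is $T$ itself.

In a normal proof, each application is created by an instance of L⊸, and each abstraction by an instance of R⊸. A created node is duplicated only as part of an application that then occurs several times in the final term. Neither $F\,H$ nor the final argument $\mathsf{tt}$ lies in such an application. So each is created by a rule instance that creates no other node of $T$.

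Mark the instance that creates this $\mathsf{tt}$. The term of $\pi$ becomes $Z\,\mathsf I\,S\,q$. Let $\rho_0$ be the subproof ending with the instance that creates $F\,H$. The *branch* consists of the subproofs containing $\rho_0$.

For each $\rho$ on the branch, there is a substitution $\theta_\rho$ that carries its λ-term to a subterm $t_\rho$ of $Z\,\mathsf I\,S\,q$ containing $F\,H$. It is defined by going up from the root, where it is the identity:

- on entering the right premise of L⊸, map $z'$ to the image of $z\,s$;
- on passing R⊸, map the bound variable, which is one of $a,\mathit{init},\mathit{push},\mathit{eq}$, to itself;
- at all other rules, follow the renaming of hypotheses.

Let $t'_\rho$ be $t_\rho$ with $F\,H$ replaced by $\mathsf{dbl}(\mathit{init},\mathit{push},\mathit{eq},a)$.

Let $\mathcal U$ be the set of words with $N$ zeros and $N$ ones, so $|\mathcal U|\ge2^N$. An *assignment* $\gamma$ sends $a,\mathit{init},\mathit{push},\mathit{eq}$ to closed terms, and $q$ to a token $\tau_m$. For $u\in\mathcal U$, let $\gamma_u$ also send $w$ to $\overline u$. Under $\gamma_u$,

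$$Z\,\mathsf I\approx\lambda fa.\,f^Na,\qquad Z\ \mathsf{grow}\ \mathsf{grow}\ \mathsf{base}\approx\lambda k.\,k\,i_\ell\,p_\ell\,e_\ell.$$

Therefore **the convertibility class of $t'_\rho\gamma_u$ does not depend on $u\in\mathcal U$.**

Define a number $\mathrm{ex}(\rho,\eta)$ along the branch. It is $1$ at $\rho_0$. At P, R∀x and L∃x, it is the sum of the values for the premise, over all admissible values of the bound variables. At other rules, it is the value for the premise on the branch. Because QBAL quantifiers are bounded, $\mathrm{ex}(\rho,\eta)$ is bounded by a polynomial in $\eta$.

**Lemma 6.3.** *Let $\rho$ be on the branch, with conclusion $(z_i:A_i)\vdash_{\mathcal C}C$. Fix $\eta\models\mathcal C$, an interpretation of atoms, and an assignment $\gamma$ with $\gamma(q)=\tau_m$. For all but at most $\mathrm{ex}(\rho,\eta)$ words $u\in\mathcal U$,*

$$C(t'_\rho\gamma_u)\le K_u,\qquad\text{where }K_u=m\|\rho\|_\eta+\textstyle\sum_iA_i(\theta_\rho(z_i)\gamma_u).$$

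*Proof.* By induction along the branch, starting from $\rho_0$.

*Case $\rho_0$.* Let $A\multimap B$ be the principal formula. Put $f_u=F\gamma_u$, $h_u=H\gamma_u$ and $\delta=\mathsf{dbl}(\mathit{init},\mathit{push},\mathit{eq},a)\gamma$. We show that, with at most one exception,

$$B(\delta)\le(A\multimap B)(f_u)+A(h_u).\tag{4}$$

The claim then follows by applying Lemma 6.2 to both premises, with $\delta$ substituted for $z'$ in the right one.

If exactly one word has $A(h_u)$ finite, that word is the exception. For any other $u$, we may assume the right side of (4) is finite. Then there is $v\ne u$ with $A(h_v)$ finite. Also $B(f_uh_u)$ is finite, so (P1) gives (4) if $\delta$ is void.

If $\delta$ is not void, confluence shows that $\gamma$ sends the four variables to $i_\ell,p_\ell,e_\ell,\tau_j$, up to conversion, for some $j$. Then $\delta\approx\tau_{2j}$, and

$$f_u\,(0\cdot h_v)\approx e_\ell\,r_u\,r_v\,\tau_0\,\tau_j\,(\lambda bb'.b)\approx\tau_j,$$
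$$(0\cdot f_u)\,h_u\approx e_\ell\,r_u\,r_u\,\tau_j\,\tau_0\,(\lambda bb'.b)\approx\tau_j.$$

By (P2), $A(0\cdot h_v)=0$, so the first line gives $B(\tau_j)\le(A\multimap B)(f_u)$. The second line, with $c=0$ in the definition of implication, gives $B(\tau_j)\le A(h_u)$. Adding these and using $B(\tau_{2j})\le2B(\tau_j)$ proves (4).

*Cases R∀α and R⊸.* These rules take suprema over infinite families, so we need an observation. Suppose each number $L_j$ is independent of $u$, and satisfies $L_j\le K_u$ for all but $k$ words. Then $\sup_jL_j\le K_u$ for all but $k$ words. The reason is that the sets $\{u:K_u<L_j\}$ form a chain.

For R∀α, apply this to all interpretations of $\alpha$. The number $K_u$ does not depend on them.

For R⊸, let $A\multimap B$ be the succedent and put $f=t'_\rho\gamma_u$. Then $\mathrm{val}(f)=0$, and $f$ is independent of $u$ up to conversion. Given $c$ and $s$, apply the induction hypothesis to the assignment $c\cdot\gamma$, changed to send the bound variable to $s$. That variable does not occur in any $\theta_\rho(z_i)$. By (P2), for all but $\mathrm{ex}(\rho,\eta)$ words, either $K_u=\infty$ or

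$$B((c\cdot f)\,s)\le cK_u+A(s).$$

Let $L_{c,s}$ be the least finite $k$ with $B((c\cdot f)s)\le ck+A(s)$, or $\infty$ if there is none. Then $(A\multimap B)(f)=\sup_{c,s}L_{c,s}$, and the observation applies.

*Cases P, R∀x and L∃x.* Discard the exceptions of the premise for every admissible value of the bound variables. For each remaining word, add the inequalities, take their supremum, or choose witnesses attaining the infimum, respectively.

*Case L⊸, other than $\rho_0$.* If the branch continues into the left premise, use the induction hypothesis for the argument. Then apply Lemma 6.2 to the right premise. If it continues into the right premise, use Lemma 6.2 to bound the price of the value of $z'$, and then the induction hypothesis.

*Other cases.* These are W, X, D, N, L∀α, L∀x, R∃x, and Cut with an axiom. The inequality for the premise implies the one for the conclusion, with the same exceptions. ∎

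*Proof of Theorem 6.1(3).* Apply Lemma 6.3 to $\pi$, with $n=2N$ and $m=1$.

Since $I$ is an interface for words, Lemma 6.2 with $m=0$ gives $I(\overline u)=0$ for all $u\in\mathcal U$. So $K_u=\|\pi\|_{2N}$.

After replacing $F\,H$, the step function $S$ sends $\tau_j$ to $\tau_{2j}$. It is iterated $N$ times on $\tau_1$, so $t'_\pi\gamma_u\approx\tau_{2^N}$. The price of $E$ is a supremum of prices of implications, so $E(\tau_{2^N})\ge2^N$.

Hence, for every $N$,

$$\|\pi\|_{2N}\ge2^N\qquad\text{or}\qquad\mathrm{ex}(\pi,2N)\ge|\mathcal U|\ge2^N.$$

Both quantities are bounded by polynomials in $N$, which is a contradiction. ∎

## 7. Conclusions

The bounds on quantifiers in QBAL do two things. They keep the weight polynomial, which is all that soundness requires. They also limit a proof to polynomially many cases, which prevents it from recording that two copies of the input are equal. This second effect excludes light linear logic. Once quantifiers may range over whole input words, with computable resource terms available, polynomial weight accommodates every polynomial time program of $\mathrm F_!$. If no bound is kept and resource terms remain polynomials, the system represents exactly the primitive recursive functions.

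We leave open whether light affine logic can be typed with polynomial weight using only polynomial resource terms, or within a decidable fragment of QBAL⁺.
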